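\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Biderivations]{Biderivations of Simple Lie Algebras and Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic different from $2$, a semiprime Lie algebra or superalgebra has no nonzero symmetric biderivations. This answers a question of Bre\v sar and Zhao. In characteristic different from $2$ and $3$, all biderivations from an arbitrary simple Lie algebra into an arbitrary module are determined.
\end{abstract}

\maketitle

\section{Introduction}

A biderivation is a bilinear map that is a derivation in each argument. On a noncommutative prime ring, every biderivation is a multiple of the commutator by an element of the extended centroid \cite{BMM}. This is one of the early results of the theory of functional identities, and its counterparts for Lie algebras have been sought in many papers, usually for one family of algebras at a time.

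The problem splits into a skew-symmetric and a symmetric part. Bre\v sar and Zhao \cite{BZ} settled the first for perfect centerless Lie algebras; see \cite{TMC} for superalgebras. They also found that the second behaves differently, since $\mathfrak{sl}_2$ has nonzero symmetric biderivations with values in certain infinite-dimensional modules. At the end of \cite[Section 2]{BZ} they asked whether some simple Lie algebra $L$, over a field of characteristic not $2$, has a nonzero symmetric biderivation $L\times L\to L$. This has been ruled out for finite-dimensional complex simple algebras \cite{T}, and for further families, including the classical algebras in characteristic not $2$ or $3$ and the Witt algebras in characteristic $0$ \cite{CYZ}.

We show that no such algebra exists. In fact, in any Lie algebra the values of all symmetric biderivations lie in one metabelian ideal. The proof is short and uses only multilinear identities. It therefore requires no assumption on the dimension, and it leads to a description of all biderivations of semiprime Lie superalgebras. This is the first of the three cases we consider.

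The other two cases concern values in a module, where nonzero symmetric biderivations do occur. We construct the universal one for Lie algebras of rank one, such as the Witt algebra, and for simple algebras of dimension $3$ over the centroid. In the last section we show that no other simple Lie algebra has a nonzero symmetric biderivation into any module. This part is closely related to the work of Dzhumadil'daev and Zusmanovich on commutative $2$-cocycles \cite{DZ}, and it uses Razmyslov's description of simple Lie algebras with the standard identity of degree $5$ \cite{Raz}. Outside characteristics $2$ and $3$, the outcome is a complete description of the biderivations from a simple Lie algebra into a module.

\section{Preliminaries}\label{secprel}

Throughout, $F$ is a field with
$$\mathrm{char}(F)\ne 2.$$
Algebras, linear maps and unadorned tensor products are over $F$. The symbol $\cyc$ denotes the sum over the cyclic permutations of three variables. We write $s_n$ for the standard polynomial of degree $n$; thus $s_3(x,y,z)=\cyc [x,y]z$. A Lie algebra satisfies the {\em standard identity of degree $5$} if $s_4(\ad x_1,\dots,\ad x_4)=0$ for all $x_i$. The centroid of a simple Lie algebra is a field, which we denote by $\Gamma$.

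Let $L$ be a Lie algebra and $M$ an $L$-module. A bilinear map $\delta:L\times L\to M$ is a {\em biderivation} if
$$\delta([x,y],z)=x\delta(y,z)-y\delta(x,z),\qquad
\delta(z,[x,y])=x\delta(z,y)-y\delta(z,x)$$
for all $x,y,z\in L$. Every biderivation is uniquely the sum of a symmetric and a skew-symmetric one. For the latter we shall use \cite[Lemmas 2.1 and 2.2]{BZ}.

\begin{proposition}\label{PBZ} {\bf (Bre\v sar--Zhao)}
If $\delta:L\times L\to M$ is a skew-symmetric biderivation, then every element
$\delta(u,[x,y])-u\delta(x,y)$
is annihilated by $[L,L]$. If $L=[L,L]$, these elements are $0$.
\end{proposition}

A symmetric biderivation $\delta_0:L\times L\to\Omega$ is {\em universal} if every symmetric biderivation $L\times L\to M$ equals $\Phi\circ\delta_0$ for a unique $L$-module homomorphism $\Phi:\Omega\to M$. A universal one exists: take the quotient of $U(L)\otimes S^2(L)$ by the defining relations. To recognize it we use the graded commutative algebra
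$$C=\bigoplus_{n\ge0}C_n=S(L)\Big/\Big(\cyc [x,y]\cdot z\ :\ x,y,z\in L\Big).$$

Let $\delta_0:L\times L\to\Omega$ be a symmetric biderivation whose values generate $\Omega$. Let $\Omega_k$ be the span of the elements $x_1\cdots x_j\delta_0(y,z)$ with $j\le k$, and put $\Omega_{-1}=0$. Modulo $\Omega_{k-1}$, the element $x_1\cdots x_k\delta_0(x_{k+1},x_{k+2})$ is unchanged when two adjacent variables are interchanged. Moreover, $\cyc\delta_0([x,y],z)=0$ by the symmetry of $\delta_0$. We thus have surjective linear maps
$$\pi_k:C_{k+2}\to\Omega_k/\Omega_{k-1},\qquad
x_1\cdots x_{k+2}\mapsto x_1\cdots x_k\delta_0(x_{k+1},x_{k+2})+\Omega_{k-1}.$$

\begin{proposition}\label{Puniv}
If all $\pi_k$ are injective, then $\delta_0$ is universal.
\end{proposition}

\begin{proof}
Let $\Omega'$ be the universal module. The homomorphism $\Omega'\to\Omega$ is surjective and respects the filtrations. Since $\pi_k$ factors through the surjection $C_{k+2}\to\Omega'_k/\Omega'_{k-1}$, the associated graded map is injective. Hence so is $\Omega'\to\Omega$.
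\end{proof}

Now let $L=L_0\oplus L_1$ be a Lie superalgebra. It is {\em semiprime} if it has no nonzero abelian graded ideals. A bilinear map $\delta:L\times L\to L$ of degree $d\in\mathbb Z_2$ is a {\em biderivation} if
\begin{align*}
\delta([x,y],z)&=(-1)^{d|x|}[x,\delta(y,z)]+(-1)^{|y||z|}[\delta(x,z),y],\\
\delta(x,[y,z])&=[\delta(x,y),z]+(-1)^{(d+|x|)|y|}[y,\delta(x,z)]
\end{align*}
for all homogeneous $x,y,z$. It is {\em symmetric} if $\delta(x,y)=(-1)^{|x||y|}\delta(y,x)$, and {\em skew-symmetric} if this holds with the opposite sign. Again, every biderivation is the sum of one of each kind.

Let $G$ be the Grassmann algebra on generators $\xi_1,\xi_2,\dots$. Extend $\delta$ to $L\otimes G$ by
$$\delta(x\otimes a,y\otimes b)=(-1)^{|a||y|}\delta(x,y)\otimes ab,$$
and extend the bracket in the same way. The Grassmann envelope $\widetilde L=L_0\otimes G_0+L_1\otimes G_1$ is an ordinary Lie algebra. For every $g\in G_d$, the map $\delta_g(u,v)=\delta(u,v)g$ is an ordinary biderivation of $\widetilde L$, which is symmetric or skew-symmetric whenever $\delta$ is.

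We also use $G$ to compute with standard polynomials, following Rosset \cite{Ros}. If $X_1,\dots,X_n$ belong to an associative algebra and $\theta=\sum_i\xi_i\otimes X_i$, then
$$\theta^k=\sum_{i_1<\dots<i_k}\xi_{i_1}\cdots\xi_{i_k}\otimes s_k(X_{i_1},\dots,X_{i_k}).$$

\section{First case: values in the algebra itself}\label{secfirst}

For a module $M$ over a Lie algebra $L$, put
$$N(M)=\{m\in M\mid s_3(x,y,z)m=0\mbox{ for all }x,y,z\in L\}.$$
The span of the elements $s_3(x,y,z)\in U(L)$ is invariant under commutation with $L$, so $N(M)$ is a submodule. The next proposition is the basis of the paper. Its first step, expanding $\delta([x,y],[z,w])$ in two ways, is the one used in \cite{BMM,BZ}.

\begin{proposition}\label{Pkey}
Every symmetric biderivation $\delta:L\times L\to M$ takes its values in $N(M)$.
\end{proposition}

\begin{proof}
Expanding $\delta([x,y],[z,w])$ first in the left argument gives
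$$xz\delta(y,w)-xw\delta(y,z)-yz\delta(x,w)+yw\delta(x,z),$$
while starting with the right argument gives
$$zx\delta(y,w)-zy\delta(x,w)-wx\delta(y,z)+wy\delta(x,z).$$
Therefore
\begin{equation}\label{etwo}
[x,z]\delta(y,w)-[x,w]\delta(y,z)-[y,z]\delta(x,w)+[y,w]\delta(x,z)=0.
\end{equation}
Define
$$J(x,y,z,w)=[x,y]\delta(z,w)+[y,z]\delta(x,w)+[z,x]\delta(y,w).$$
This map is alternating in its first three arguments. Since $\delta$ is symmetric, \eqref{etwo} with $w=y$ says that $J(x,y,z,y)=0$. Hence $J$ is alternating in all four arguments, and so
$$4J(x,y,z,w)=J(x,y,z,w)-J(y,z,w,x)+J(z,w,x,y)-J(w,x,y,z).$$
The twelve terms on the right cancel in pairs, again because $\delta$ is symmetric. Thus $J=0$.

We now substitute $z\delta(u,w)=u\delta(z,w)+\delta([z,u],w)$. With cyclic sums taken over $x,y,z$, we get
\begin{align*}
s_3(x,y,z)\delta(u,w)
&=\cyc\Big(u[x,y]\delta(z,w)+[[x,y],u]\delta(z,w)+[x,y]\delta([z,u],w)\Big)\\
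&=uJ(x,y,z,w)+J([x,u],y,z,w)\\
&\qquad+J(x,[y,u],z,w)+J(x,y,[z,u],w),
\end{align*}
which is $0$.
\end{proof}

\begin{theorem}\label{Tmeta}
In every Lie algebra $L$, the ideal $N=N(L)$ satisfies $[[N,N],[N,N]]=0$ and contains the values of all symmetric biderivations $L\times L\to L$.
\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{Pkey}. For $a\in N$ and $y,z\in L$ we have
$$0=s_3(\ad a,\ad y,\ad z)a=[[a,y],[z,a]]+[[z,a],[y,a]]=-2[[a,y],[a,z]].$$
So the map $t(a,b,c,e)=[[a,b],[c,e]]$ on $N^4$ vanishes if $a=c$. It also vanishes if $a=b$ or $c=e$, and is therefore alternating. In particular, $t(c,e,a,b)=t(a,b,c,e)$. Anticommutativity gives the opposite sign, so $t=0$.
\end{proof}

\begin{theorem}\label{Tsemi}
Let $L$ be a semiprime Lie superalgebra and let $\delta:L\times L\to L$ be a biderivation of degree $d$. Then
$$\delta(x,y)=\gamma([x,y])\quad\mbox{for all }x,y\in L,$$
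where $\gamma:[L,L]\to L$ is a linear map of degree $d$ satisfying
$\gamma([u,v])=(-1)^{d|u|}[u,\gamma(v)]$ for all homogeneous $u\in L$ and all $v\in[L,L]$.
In particular, if $\delta$ is symmetric, then $\delta=0$. If $L$ is simple, then $\gamma$ is an even element of the centroid.
\end{theorem}

\begin{proof}
Suppose first that $\delta$ is symmetric. Its values generate a graded ideal $I$, spanned by the elements $[x_1,[\dots,[x_k,\delta(y,z)]\dots]]$ with homogeneous entries. Take four such elements $n_1,\dots,n_4$. Tensor every odd entry with a new generator of $G$. If $d=1$, also replace each occurrence of $\delta$ by $\delta_g$, with $g$ a new generator. We obtain elements $\pm n_i\otimes g_i$ with $g_1g_2g_3g_4\ne0$, and they lie in $N(\widetilde L)$. Theorem \ref{Tmeta} gives $[[n_1,n_2],[n_3,n_4]]=0$. Thus the graded ideal $[I,I]$ is abelian, and hence zero. Then $I$ is abelian, so $I=0$ and $\delta=0$.

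We may now assume that $\delta$ is skew-symmetric, and argue as in \cite[Theorem 2.3]{BZ}. The centralizer $Z$ of $[L,L]$ is a graded ideal with $[Z,[Z,Z]]=0$, so $Z=0$. Proposition \ref{PBZ}, applied to $\widetilde L$ and the maps $\delta_g$, therefore yields
\begin{equation}\label{eskew}
\delta(u,[x,y])=(-1)^{d|u|}[u,\delta(x,y)].
\end{equation}
If $\sum_i[x_i,y_i]=0$, then $\sum_i\delta(x_i,y_i)$ is central by \eqref{eskew}, and hence zero. So $\gamma([x,y])=\delta(x,y)$ defines a linear map on $[L,L]$, and \eqref{eskew} is the required property of $\gamma$.

Finally, let $L$ be simple, so that $\gamma$ is defined on $L$. Suppose that $d=1$. Then $\gamma([x,y])=[\gamma(x),y]=(-1)^{|x|}[x,\gamma(y)]$. Applying $\gamma$ to the last two expressions shows that $\gamma^2([x,y])$ equals both $[\gamma(x),\gamma(y)]$ and its negative. Thus $\gamma^2=0$. The kernel of $\gamma$ is then a nonzero graded ideal, and so $\gamma=0$.
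\end{proof}

With $L_1=0$, this answers the question of Bre\v sar and Zhao. We give three examples showing the limits of these results.

\begin{example}
The ideal in Theorem \ref{Tmeta} cannot be replaced by an abelian one. In the Heisenberg algebra with basis $p,q,[p,q]$, put $\delta(p,p)=q$ and $\delta(q,q)=p$, and let $\delta$ vanish on all other pairs of basis elements. This is a symmetric biderivation whose values generate the whole algebra.
\end{example}

\begin{example}
Theorem \ref{Tsemi} fails for perfect centerless algebras, as a variant of the example in \cite{BZ} shows. Let $W=\mathbb C[t,t^{-1}]\partial$ act by differentiation on $V=t^{1/2}\mathbb C[t,t^{-1}]$. The semidirect product $W\ltimes V$ is perfect and centerless, and
$$\delta(f\partial+u,g\partial+v)=t^{1/2}fg\qquad(u,v\in V)$$
is a symmetric biderivation on it.
\end{example}

\begin{example}
The restriction on the characteristic is necessary. In characteristic $2$, the relations $[e,h]=e$, $[e,f]=h$, $[h,f]=f$ define a simple Lie algebra. The formulas
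$$\delta(e,\,\cdot\,)=\ad h,\qquad\delta(h,\,\cdot\,)=0,\qquad\delta(f,\,\cdot\,)=(\ad f)^2$$
define a symmetric biderivation. It is not of the form $\gamma([x,y])$, since $\delta(e,e)=e$.
\end{example}

\section{Second case: modules over Lie algebras of rank one}\label{secsecond}

We say that a Lie algebra $L$ has {\em rank one} if it is a module over a nonzero commutative unital algebra $A$, and acts on $A$ by derivations $a\mapsto x(a)$, in such a way that
\begin{equation}\label{erank}
[x,ay]=a[x,y]+x(a)y,\qquad (ax)(b)=a\,x(b),\qquad x(a)y=y(a)x
\end{equation}
for all $x,y\in L$ and $a,b\in A$, and
\begin{equation}\label{eone}
\sum_j x_j(a_j)=1\quad\mbox{for some }x_j\in L,\ a_j\in A.
\end{equation}
Examples are the Witt algebra, the Zassenhaus algebras, and the algebra of vector fields on a smooth affine curve.

Since $y=\sum_jy(a_j)x_j$, the $A$-module $L$ is finitely generated and projective. At a prime ideal not containing $x_j(a_j)$ it is free on $x_j$. So $L$ is an invertible module. In particular, $\Lambda_A^2(L)=0$, and $S_A^n(L)$ is the $n$th tensor power of $L$ over $A$.

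Let $\mathcal D$ be the enveloping algebra of the pair $(A,L)$. It is generated by the algebra $A$ and the Lie algebra $L$, subject to $a\cdot x=ax$ and $x\cdot a-a\cdot x=x(a)$. It is filtered by the number of factors from $L$. As $L$ is projective, Rinehart's theorem \cite[Theorem 3.1]{Rin} says that the associated graded algebra is $S_A(L)$. Put
$$\Omega_L=\mathcal D\otimes_AL\otimes_AL,\qquad\delta_L(x,y)=1\otimes x\otimes y,$$
where $L$ acts on $\Omega_L$ by left multiplication.

\begin{theorem}\label{Trank}
If $L$ has rank one, then $\delta_L$ is a nonzero symmetric biderivation. If $\mathrm{char}(F)\ne3$, it is universal.
\end{theorem}

\begin{proof}
The expression $x\otimes y-y\otimes x-1\otimes[x,y]\in\mathcal D\otimes_AL$ is alternating in $x,y$, and by \eqref{erank} it is $A$-bilinear. So it is zero. Tensoring with $z$ shows that the symmetric map $\delta_L$ is a biderivation.

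The filtration of $\mathcal D$ induces one on $\Omega_L$, with quotients $S_A^{k+2}(L)$. The element $x_1\cdots x_k\delta_L(x_{k+1},x_{k+2})$ has symbol $x_1\cdots x_{k+2}$. Hence $\delta_L\ne0$, and its values generate $\Omega_L$.

Assume that $\mathrm{char}(F)\ne3$. We shall prove that
\begin{equation}\label{ebal}
(ax)\cdot y=x\cdot(ay)\quad\mbox{in }C_2,\mbox{ for all }a\in A,\ x,y\in L.
\end{equation}
This will suffice. Indeed, $C_{k+2}$ is then a quotient of $S_A^{k+2}(L)$, and the quotient map followed by $\pi_k$ and the symbol map is the identity. So $\pi_k$ is injective, and Proposition \ref{Puniv} applies.

Let $B=A\otimes A$ and $da=a\otimes1-1\otimes a$. The kernel $I$ of the multiplication $B\to A$ is spanned by the elements $(c\otimes1)\,da$. Consider the $B$-module $Q=L\otimes L$, its flip $\tau$, and the subspace $R$ spanned by the elements
$$r(x,y,z)=\cyc[x,y]\otimes z.$$
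Then $C_2=Q/(R+(1-\tau)Q)$, so \eqref{ebal} means that $IQ\subseteq R+(1-\tau)Q$. The flip is the identity on $Q/IQ=L\otimes_AL$, and hence acts as $(-1)^n$ on $I^nQ/I^{n+1}Q$. Thus $I^nQ\subseteq(1-\tau)Q+I^{n+1}Q$ for odd $n$, and it is enough to show that
\begin{equation}\label{eI}
I^2Q\subseteq R+I^3Q\quad\mbox{and}\quad I^4Q\subseteq R.
\end{equation}

Let $T$ be the subalgebra of all $b\in B$ with $bR\subseteq R$. By \eqref{erank} we have $[ax,y]+[x,ay]=2a[x,y]$. Consequently,
$$r(ax,y,z)+r(x,ay,z)+r(x,y,az)=p(a)r(x,y,z),\qquad p(a)=2a\otimes1+1\otimes a,$$
and so $p(a)\in T$. We also have
\begin{align*}
2\,da\,db&=3p(ab)-p(a)p(b),\\
(c\otimes1+1\otimes c)\,da\,db&=d(ac)\,db+d(bc)\,da-d(ab)\,dc.
\end{align*}
Hence both left-hand sides lie in $T$. Subtracting the second from $p(c)\,da\,db$ gives $(c\otimes1)\,da\,db\in T$. Therefore $I^2\subseteq T$.

Next, \eqref{erank} gives $r(x,ax,a^2x)=(x(a)\otimes1)(da)^2(x\otimes x)$. Linearizing in $a$, we see that $R$ contains the elements
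$$w_x(a,b,c)(x\otimes x),\quad\mbox{where}\quad w_x(a,b,c)=\cyc(x(a)\otimes1)\,db\,dc.$$
Let $R_0$ be their span. We claim that $BR_0=I^2Q$.

It suffices to check this after localizing at a prime ideal of $B$. Let $\mathfrak p$ and $\mathfrak q$ be its contractions to the first and second factor. As $L$ is not the union of two proper subspaces, some $x\in L$ generates both $L_{\mathfrak p}$ and $L_{\mathfrak q}$. Then $x\otimes x$ generates the localization of $Q$. By \eqref{eone} there is $e\in A$ with $x(e)\notin\mathfrak p$, so $x(e)\otimes1$ becomes a unit. Consider $w_x(e,e,e)$, $w_x(e,e,c)$ and $w_x(e,b,c)$ in turn. Since $6$ is invertible, the local ideal generated by the values of $w_x$ contains $(de)^2$, then all $de\,dc$, and then all $db\,dc$. This proves the claim.

It follows that $I^4Q=I^2R_0\subseteq R$. Also $B=p(A)+I$, since $3$ is invertible, and so $I^2Q=BR_0\subseteq R+I^3Q$. This proves \eqref{eI}.
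\end{proof}

\begin{remark}
For the Witt algebra $L=\mathbb C[t,t^{-1}]\partial$, the module $\Omega_L$ is the algebra $\mathcal D$ of differential operators. The symmetric biderivations into $M$ are exactly the maps $(f\partial,g\partial)\mapsto\Phi(fg)$ with $\Phi\in\operatorname{Hom}_L(\mathcal D,M)$. One may take $\Phi(D)=D(t^\alpha)$, or the differential of this function. On restriction to $\mathfrak{sl}_2$, these choices give the two families of examples in \cite{BZ}.
\end{remark}

\section{Third case: modules over three-dimensional algebras}\label{secthird}

Let $L$ be a simple Lie algebra with $\dim_\Gamma L=3$, and let $K$ be an algebraic closure of $\Gamma$. Then $L\otimes_\Gamma K\cong\mathfrak{sl}_2(K)$. We identify this algebra with the span of $\partial,t\partial,t^2\partial$ in the Weyl algebra over $K$, on which $L$ then acts by left multiplication. Put
$$\delta_L(f\partial,g\partial)=fg,$$
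and let $\Omega_L$ be the $L$-submodule generated by the values of $\delta_L$. Note that we do not require modules to be vector spaces over $\Gamma$.

\begin{theorem}\label{Tthree}
The map $\delta_L:L\times L\to\Omega_L$ is a nonzero universal symmetric biderivation.
\end{theorem}

\begin{proof}
In the Weyl algebra we have $f\partial\cdot gh-g\partial\cdot fh=(fg'-f'g)h$. Thus $\delta_L$ is a biderivation, and it is clearly symmetric and nonzero.

Take $\lambda\in\Gamma$, and define a skew-symmetric map $\omega:L\times L\to C_2$ by
$\omega(x,y)=(\lambda x)\cdot y-x\cdot(\lambda y)$.
The defining relation of $C$ for the triple $\lambda x,x,z$ reads $\omega([z,x],x)=0$. Hence $\omega([x,y],z)$ is alternating in $x,y,z$, and so
$$\rho(x,y,z,w):=\omega([[x,y],z],w)=\omega([z,w],[x,y]).$$
The map $\rho$ is skew-symmetric in $x,y$ and in $z,w$, and its cyclic sum over $x,y,z$ is zero. As for a curvature tensor, these properties imply $\rho(x,y,z,w)=\rho(z,w,x,y)$. Since $\omega$ is skew-symmetric, $\rho=0$. Since $L=[L,L]$, we get $\omega=0$.

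Let $x,y,z$ be a $\Gamma$-basis of $L$, and put $c=\cyc[x,y]\cdot z\in S^2_\Gamma(L)$. We have shown that for $n\ge2$ the space $C_n$ is a quotient of the component of degree $n$ of $S_\Gamma(L)/(c)$. Over $K$, the element $c$ is a nonzero multiple of $(\partial)\cdot(t^2\partial)-(t\partial)\cdot(t\partial)$. This is the equation of the conic parametrized by $(1,t,t^2)$. Therefore the map
$$(f_1\partial)\cdots(f_n\partial)\mapsto f_1\cdots f_n\in K[t]$$
is injective on that component. For $n=k+2$, this map is the quotient map onto $C_{k+2}$, followed by $\pi_k$ and by taking the coefficient of $\partial^k$. So $\pi_k$ is injective, and Proposition \ref{Puniv} applies.
\end{proof}

\section{General simple Lie algebras}

The following structure result is due to Razmyslov \cite{Raz}. We include a proof of the form we need. It involves the $\frac12$-derivations studied by Filippov \cite{Fil}. Its last step is an instance of Posner's theorem that a differentiably simple commutative ring has an identity \cite{Pos}.

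\begin{proposition}\label{PRaz} {\bf (Razmyslov)}
If a simple Lie algebra $L$ satisfies the standard identity of degree $5$, then $L$ has rank one or $\dim_\Gamma L=3$.
\end{proposition}

\begin{proof}
For $x\in L$ and $h\in\End(L)$, write $x(h)=[\ad x,h]$. Let $\Delta$ be the $L$-submodule of $\End(L)$ consisting of all $h$ with
$2h[x,y]=[hx,y]+[x,hy]$ for all $x,y\in L$.
This condition is equivalent to each of the identities
\begin{equation}\label{edelta}
x(h)y=y(h)x,\qquad \ad(hx)=h\ad x-x(h).
\end{equation}

Fix $x_1,x_2,x_3\in L$. Put $W=s_3(\ad x_1,\ad x_2,\ad x_3)$ and $\theta=\sum_i\xi_i\otimes\ad x_i$. Then $\theta$ is an odd derivation of $G\otimes L$, and $\theta^3=\xi_1\xi_2\xi_3\otimes W$. For $a,b\in L$, write $p_{ij}=[\theta^ia,\theta^jb]$. We have $\theta^3[a,b]=p_{30}+p_{21}+p_{12}+p_{03}$, and the standard identity gives
$$0=\theta^3[a,b]-\theta^2[a,\theta b]+\theta[a,\theta^2b]-[a,\theta^3b]=p_{30}+2p_{12}.$$
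Interchanging $a$ and $b$ gives $p_{03}+2p_{21}=0$. Hence $2\theta^3[a,b]=p_{30}+p_{03}$, that is, $W\in\Delta$.

We next show that $W$ commutes with every $h\in\Delta$. Put $\eta=\theta h-h\theta=\sum_i\xi_i\otimes x_i(h)$. Applying $\ad$ to $x(h)y-y(h)x=0$ and using \eqref{edelta}, we obtain
$$x(h)\ad y-y(h)\ad x+[x,y](h)=0.$$
Thus $\eta\theta+[\theta^2,h]=0$. Since $[\theta^2,h]=\theta\eta+\eta\theta$, this says that
\begin{equation}\label{eeta}
\theta\eta=-2\eta\theta.
\end{equation}
Consider the elements
$$v=\cyc x_1(h)[x_2,x_3]=\cyc[x_1,h[x_2,x_3]],\qquad q=\cyc[hx_1,[x_2,x_3]].$$
Expanding $h[x_2,x_3]$ gives $2v=-q$, and applying $h$ to the Jacobi identity gives $v=-q$. So $v=0$. By \eqref{edelta}, the equation $\ad v=0$ means that $\eta\theta^2=[\theta^2,\eta]$. The right-hand side is $3\eta\theta^2$ by \eqref{eeta}. Hence $\eta\theta^2=0$, and
$$[\theta^3,h]=\theta^2\eta+\theta\eta\theta+\eta\theta^2=3\eta\theta^2=0.$$

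Let $A$ be the unital subalgebra of $\End(L)$ generated by all the operators $W$. It is commutative and $L$-invariant. If $a,b\in A\cap\Delta$, then $x(ab)y=a\,x(b)y+b\,x(a)y$ is symmetric in $x$ and $y$. Therefore $A\subseteq\Delta$. All three identities in \eqref{erank} now follow from \eqref{edelta} and the definition of $x(a)$. Let $H$ be the span of the elements $x(a)$ with $x\in L$ and $a\in A$. It is an $L$-invariant ideal of $A$.

Suppose that $H=0$, so that $A\subseteq\Gamma$. Since $L$ is not metabelian, Theorem \ref{Tmeta} shows that $W\ne0$ for some $x_1,x_2,x_3$. Expanding $s_4(\ad x_1,\dots,\ad x_4)=0$ by the last factor, we find that $Wx_4\in\Gamma x_1+\Gamma x_2+\Gamma x_3$ for every $x_4\in L$. Hence $\dim_\Gamma L=3$.

Suppose that $H\ne0$. We must prove that $1\in H$. If $P$ is a nonzero $L$-invariant ideal of $A$, then $PL$ is a nonzero ideal of $L$. So $PL=L$, and \eqref{erank} gives $H=PH\subseteq P$. In particular, $H=H^2$.

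Choose $0\ne u\in H$. Its derivatives $y_1(\cdots y_k(u)\cdots)$, where $y_i\in L$ and $k\ge0$, generate the ideal $H$. Thus $u$ is an $A$-linear combination of products of two derivatives of $u$. This expression involves only a finite set $Y\subseteq L$, and products of total order at most some $\ell$. Let $P(n,k)$ be the ideal generated by the products of $n$ derivatives of $u$ with respect to $Y$, of total order at most $k$. Differentiating the expression for $u$ shows that $P(n,k)\subseteq P(n+1,k+\ell)$ for $n\ge1$.

The finitely generated ideal $P=P(1,2\ell)$ therefore satisfies
$$P\subseteq P(3,4\ell)\subseteq P^2,$$
because at most one of three orders with sum at most $4\ell$ exceeds $2\ell$. Hence $P=Ae$ for a nonzero idempotent $e$. Derivations of a commutative ring annihilate idempotents, so $e\in\Gamma$. Thus $1=e\in H$, which is \eqref{eone}.
\end{proof}

For a perfect Lie algebra $L$, let $\widehat L$ be the quotient of $\Lambda^2(L)$ by the span of the elements $\cyc[x,y]\wedge z$. This is the universal central extension of $L$. It is an $L$-module with $u(x\wedge y)=u\wedge[x,y]$. We can now prove our main theorem.

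\begin{theorem}\label{Tmain}
Let $L$ be a simple Lie algebra, of any dimension, over a field $F$ of characteristic not $2$.
\begin{itemize}
\item[(a)] Every biderivation $L\times L\to L$ is of the form $(x,y)\mapsto\lambda[x,y]$ with $\lambda\in\Gamma$.
\item[(b)] There is a nonzero symmetric biderivation from $L\times L$ into some $L$-module if and only if $L$ satisfies the standard identity of degree $5$. This holds if and only if $L$ has rank one or $\dim_\Gamma L=3$.
\item[(c)] Assume also that $\mathrm{char}(F)\ne3$. For the algebras in {\rm(b)}, let $\Omega_L$ and $\delta_L$ be as in Sections \ref{secsecond} and \ref{secthird}; for all others let them be $0$. Then the biderivations into an $L$-module $M$ are exactly the maps
$$\delta(x,y)=\gamma(x\wedge y)+\Phi(\delta_L(x,y)),$$
where $\gamma:\widehat L\to M$ and $\Phi:\Omega_L\to M$ are $L$-module homomorphisms. Both are uniquely determined by $\delta$.
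\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is a special case of Theorem \ref{Tsemi}.

Let $\delta:L\times L\to M$ be a nonzero symmetric biderivation. By Proposition \ref{Pkey} we may assume that $M=N(M)$. If $L$ acted trivially on $M$, then $\delta$ would vanish on $[L,L]\times L=L\times L$. So $M$ is faithful, and we regard $L$ as a Lie subalgebra of $\End(M)$ on which $s_3$ vanishes. Take $x_1,\dots,x_4,y\in L$ and put $\theta=\sum_i\xi_i\otimes x_i$. The vanishing of $s_3$ gives
$$\theta^3=0\quad\mbox{and}\quad\theta^2y-\theta y\theta+y\theta^2=0.$$
Multiplying the second equation on the right by $\theta^2$, we get $\theta^2y\theta^2=0$. Hence
$$\xi_1\xi_2\xi_3\xi_4\otimes s_4(\ad x_1,\dots,\ad x_4)y=[\theta^2,[\theta^2,y]]=0,$$
and $L$ satisfies the standard identity of degree $5$. (This implication can also be deduced from \cite{DZ}, since $\delta$ followed by a linear functional is a commutative $2$-cocycle.) Proposition \ref{PRaz} and Theorems \ref{Trank} and \ref{Tthree} give the remaining implications of (b).

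By (b) and the same two theorems, the symmetric biderivations in (c) are exactly the maps $\Phi\circ\delta_L$, with $\Phi$ unique. Now let $\delta$ be skew-symmetric. The definition of a biderivation gives
$$\cyc\delta([x,y],z)=2\cyc x\delta(y,z),$$
while Proposition \ref{PBZ} shows that the left-hand side equals $-\cyc x\delta(y,z)$. As $\mathrm{char}(F)\ne3$, both sums vanish. So $\gamma(x\wedge y)=\delta(x,y)$ defines a linear map on $\widehat L$, and it is a module homomorphism by Proposition \ref{PBZ}. Conversely,
$$[x,y]\wedge z=x(y\wedge z)-y(x\wedge z)$$
holds in $\widehat L$, so every module homomorphism $\gamma:\widehat L\to M$ gives a skew-symmetric biderivation.
\end{proof}

\end{document}
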